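# A short sieve proof of the 4-rank formula for Dirichlet biquadratic fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fouvry, Koymans and Pagano proved that the class group of $\mathbb Q(i,\sqrt n)$ has 4-rank $\omega_3(n)-1$ for all but $O(x/(\log x)^{1/8})$ odd squarefree $n\le x$. We give a short proof that uses only genus theory, Mertens' estimates and the fundamental lemma of the sieve. It needs no bilinear character sum estimate and no theorem of Siegel–Walfisz type. It also improves the bound to $O(x/(\log x)^{1/4})$, with an effective constant.

## 1. Introduction

For an odd squarefree integer $n>0$, put $K_n=\mathbb Q(i,\sqrt n)$, and let $\omega_3(n)$ be the number of primes $p\equiv3\pmod 4$ dividing $n$. The 4-rank of a finite abelian group $C$ is $\operatorname{rk}_4C=\dim_{\mathbb F_2}C^2/C^4$.

**Theorem.** *For $x\ge2$,*
$$
\#\{0<n\le x:\ n\text{ odd and squarefree},\ \operatorname{rk}_4\operatorname{Cl}(K_n)\ne\omega_3(n)-1\}\ll\frac{x}{(\log x)^{1/4}}.
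$$
*The implied constant is absolute and effective.*

### Previous results

Fouvry and Koymans [FK] proved the formula $\operatorname{rk}_4\operatorname{Cl}(K_n)=\omega_3(n)-1$ for at least 28% of odd squarefree $n$.

Fouvry, Koymans and Pagano [FKP, Theorem 1.1] proved the Theorem with exponent $1/8$. They remark that more effort would give any exponent below $1/4$ in their main analytic estimate. They construct unramified quartic extensions by Galois cohomology, and then evaluate a weighted first moment. That moment is a character sum in ten variables, six of them Gaussian integers. It is treated case by case, using two bilinear estimates and a Siegel–Walfisz theorem.

Koymans, Morgan and Smit [KMS] gave a second proof of the density-one statement, and extended it from $\mathbb Q(i)$ to every quadratic field. Using corestriction and the Greenberg–Wiles formula, they reduce the problem to the vanishing of two Selmer groups over $\mathbb Q$. They prove this vanishing by the character sum method of Heath-Brown [HB] and Fouvry–Klüners [FKl].

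### What is new

We compute no moment. We show that the exceptional $n$ satisfy explicit congruence conditions, and we bound their number with a sieve.

For an odd prime $p$, call a pair of integers $(d,m)$ **admissible at $p$** if both of the following hold:
$$
p\mid m\ \Longrightarrow\ \Big(\frac dp\Big)=1,
\qquad\qquad
p\mid d\ \Longrightarrow\ p\equiv1\ (\mathrm{mod}\ 4)\ \text{ and }\ \Big(\frac mp\Big)=1 .
$$
This depends only on $(d,m)$ modulo $p$. Call $(d,m)$ a **special pair** if $d>1$, $m\ge1$, the product $dm$ is odd and squarefree, and the pair is admissible at every odd prime. Call $n$ **special** if $n=dm$ for some special pair.

**Proposition A.** *Let $n>0$ be odd and squarefree, with a prime factor congruent to $5$ modulo $8$. If $n$ is not special, then $\operatorname{rk}_4\operatorname{Cl}(K_n)=\omega_3(n)-1$.*

**Proposition B.** *The number of special pairs with $dm\le x$ is $O(x/(\log x)^{1/4})$.*

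The main new ingredient is the proof of Proposition B in §4, which replaces all the character sum analysis of the earlier proofs. Its starting point is Serre's idea of sieving the coefficients of a soluble conic [Se].

Proposition A has a direct proof by classical genus theory. The idea of taking norms down to $\mathbb Q$ is from [KMS], and our admissibility conditions are the local conditions that they obtain for their group $X_n$.

We do not recover the first-moment asymptotic of [FKP] or the general base fields of [KMS], and we do not claim that the exponent $1/4$ is optimal.

### Standard results used

Besides quadratic reciprocity, Hilbert's Theorem 90 and the basic properties of Hilbert symbols, we use four textbook results.

**Hasse's norm theorem.** In a cyclic extension of number fields, an element that is a local norm everywhere is a global norm.

**Chevalley's formula** [La, Ch. 13, Lemma 4.1]. Let $K/k$ be a quadratic extension with group $\langle\sigma\rangle$ and $t$ ramified places. Let $h_k$ and $E_k$ be the class number and unit group of $k$. Then
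$$
|\operatorname{Cl}(K)^\sigma|=\frac{h_k\,2^{t-1}}{[E_k:E_k\cap N_{K/k}K^\times]}.
$$

**Mertens' estimates** [MV, Theorem 2.7 and Corollary 4.12]. For $z\ge3$ and odd $c$,
$$
\sum_{p\le z}\frac{\log p}p=\log z+O(1),\qquad
\sum_{\substack{p\le z\\ p\equiv c\ (8)}}\frac1p=\frac14\log\log z+O(1).
$$

**The fundamental lemma of the sieve** (see [IK, Fundamental Lemma 6.3]). Let $\mathcal A$ be a finite set, and let $X>0$ and $z\ge2$. For each prime $p\le z$, let $\mathcal A_p\subseteq\mathcal A$ and $0\le g(p)\le 3/(2p)$. For $e$ dividing $\prod_{p\le z}p$, define $R_e$ by
$$
\#\{a\in\mathcal A:\ a\in\mathcal A_p\text{ for all }p\mid e\}=X\prod_{p\mid e}g(p)+R_e .
$$
Then for $D\ge z^2$, the number of elements of $\mathcal A$ lying in no $\mathcal A_p$ is
$$
\big(1+O(D^{-1/\log z})\big)\,X\prod_{p\le z}(1-g(p))+O\Big(\sum_{e\le D}|R_e|\Big).
$$

All implied constants, here and below, are absolute and effective.

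## 2. Proof of Proposition A

Put $k=\mathbb Q(i)$, $K=K_n$, $C=\operatorname{Cl}(K)$ and $N=N_{K/k}$, and let $\sigma$ generate $\operatorname{Gal}(K/k)$. Let $n_1$ be the product of the prime factors of $n$ that are $1$ modulo $4$, let $r$ be their number, and put $s=\omega_3(n)$.

We write $(\cdot,\cdot)_\ell$ for the Hilbert symbol of $\mathbb Q_\ell$. Suppose that $n=dm$ with $d\mid n_1$. Then $(d,n)_\ell=(\frac d\ell)$ for $\ell\mid m$, and $(d,n)_\ell=(d,-m)_\ell=(\frac m\ell)$ for $\ell\mid d$. Hence $n$ is special if and only if some divisor $d>1$ of $n_1$ satisfies
$$
(d,n)_\ell=1\quad\text{for all primes }\ell\mid n. \tag{1}
$$

Since $K=k(\sqrt{\pm n})$ and one of $\pm n$ is $1$ modulo $4$, the places of $k$ that ramify in $K$ are exactly the $t=2r+s$ primes dividing $n$. As generators of these primes we take the rational primes $\ell\mid n/n_1$, together with $\pi_p$ and $\bar\pi_p$ for each $p=\pi_p\bar\pi_p$ dividing $n_1$.

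Let $V\subset k^\times/k^{\times2}$ be the $\mathbb F_2$-space with basis consisting of $i$ and these $t$ generators. Let $S\subseteq V$ be the subspace of norms from $K$.

The unit $-1=N(i)$ is a norm. The unit $i$ is not, because it is a non-square modulo a ramified prime above a factor $p\equiv5\pmod8$ of $n$.

**Step 1: $\operatorname{rk}_4C=\dim S-2$.** This is the classical argument of Rédei, carried out over $k$ (compare [Yu]).

As $h_k=1$, every ideal $\mathfrak a\cdot\sigma\mathfrak a$ is principal. So $\sigma$ acts on $C$ by inversion, and $C[2]=C^\sigma$. By Chevalley's formula, $|C[2]|=2^{t-2}$.

Let $W\cong\mathbb F_2^t$ be the set of squarefree products of the ramified prime ideals of $K$. Taking ideal classes gives a homomorphism $W\to C[2]$, and we claim that it is onto. Suppose that $\mathfrak a/\sigma\mathfrak a=(\beta)$. Then $N\beta$ is a unit and a norm, so $N\beta=\pm1$. Replacing $\beta$ by $i\beta$ if necessary, we may assume that $N\beta=1$. By Theorem 90, $\beta=\sigma\gamma/\gamma$ for some $\gamma\in K^\times$. The ideal $\gamma\mathfrak a$ is then $\sigma$-invariant, so it is an element of $W$ times an ideal of $k$. The latter is principal, which proves the claim.

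The map $W\to C[2]$ is therefore four-to-one. Since $|C[2]\cap C^2|=2^{\operatorname{rk}_4C}$, exactly $2^{\operatorname{rk}_4C+2}$ ideals in $W$ have square class.

Next, the class of $\mathfrak a$ is a square if and only if $N\mathfrak a$ has a generator that is a norm. Indeed, if $\mathfrak a=\gamma\mathfrak b^2$ and $N\mathfrak b=(\beta)$, then $N\mathfrak a=(N(\gamma\beta))$. Conversely, if $N\mathfrak a=(N\gamma)$, then $\gamma^{-1}\mathfrak a$ has trivial norm. By unique factorization of ideals it has the form $\mathfrak b/\sigma\mathfrak b$, whose class is $[\mathfrak b]^2$.

For $\mathfrak a\in W$, the generators of $N\mathfrak a$ give two elements $\alpha,i\alpha$ of $V$. These pairs partition $V$, and each contains at most one element of $S$, since $i\notin S$. Hence $|S|=2^{\operatorname{rk}_4C+2}$.

**Step 2: $S$ consists of rational classes.** Let $V_0\subseteq V$ be spanned by $i$ and the rational primes dividing $n$. It has dimension $r+s+1$. Since $2i=(1+i)^2$, its elements are the classes of the positive divisors of $2n$.

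For $\alpha\in V$, the norm $N_{k/\mathbb Q}\alpha$ equals a positive divisor $d$ of $n_1$ up to squares, and $d=1$ exactly when $\alpha\in V_0$. If $\alpha=N\gamma$, then $N_{k/\mathbb Q}\alpha=N_{K/\mathbb Q}\gamma$ is a norm from $\mathbb Q(\sqrt n)$, so $d$ satisfies (1). As $n$ is not special, $d=1$. Thus $S\subseteq V_0$.

**Step 3: $\dim(S\cap V_0)=s+1$.** At a prime of $k$ not dividing $n$, the extension $K/k$ is unramified and the elements of $V$ have even valuation, so they are local norms. The infinite place is complex. By Hasse's theorem, membership in $S$ is therefore decided at the primes dividing $n$.

Let $u\mid2n$. At an inert prime $\ell\mid n$, the Hilbert symbol of $u$ and $n$ over $k_\ell$ is $(N_{k_\ell/\mathbb Q_\ell}u,n)_\ell=(u^2,n)_\ell=1$. Above a prime $p\mid n_1$, both completions of $k$ are $\mathbb Q_p$. Therefore
$$
S\cap V_0=\{u\mid 2n:\ (u,n)_p=1\text{ for all }p\mid n_1\}. \tag{2}
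$$

We show that these $r$ linear conditions are independent. For primes $p\mid n_1$ and $\ell\mid n$, we have $(\ell,n)_p=(p,n)_\ell$. This is trivial if $\ell=p$, and otherwise it is the reciprocity law $(\frac\ell p)=(\frac p\ell)$. A dependence would give a divisor $d>1$ of $n_1$ with $\prod_{p\mid d}(u,n)_p=1$ for all $u\mid 2n$. Taking $u=\ell$ would then give $(d,n)_\ell=1$ for every $\ell\mid n$. This is impossible, since $n$ is not special.

So $\dim S=(r+s+1)-r=s+1$, and Step 1 gives $\operatorname{rk}_4C=s-1$. ∎

## 3. Two standard sieve lemmas

The first lemma is the fundamental lemma, specialized to lattice points in a box.

**Lemma 1.** *Let $j\in\{1,2\}$ and $H\ge z\ge3$. Let $\mathcal B\subset\mathbb R^j$ be a product of intervals of length at least $H$, with volume $X$. For each $p\le z$, let $\Omega_p\subset(\mathbb Z/p\mathbb Z)^j$ have density $g(p)=|\Omega_p|/p^j\le3/(2p)$. Put $P=\prod_{p\le z}(1-g(p))$. Then the number of integer points of $\mathcal B$ that avoid every $\Omega_p$ is*
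$$
XP\,\big(1+O(H^{-1/(4\log z)})\big).
$$
*In particular, it is $O(XP)$.*

*Proof.* Suppose first that $H\ge z^8$, and apply the fundamental lemma with $D=H^{1/4}$. For $e\le D$, each residue class modulo $e$ contains $Xe^{-j}(1+O(e/H))$ points of $\mathcal B$. By the Chinese remainder theorem, $R_e\ll Xe/H$. Since $P\gg(\log z)^{-3/2}\gg H^{-1/4}$, we get
$$
\sum_{e\le D}|R_e|\ll XH^{-1/2}\ll XPH^{-1/4},
$$
and the lemma follows in this case.

If $H<z^8$, then $H^{-1/(4\log z)}>e^{-2}$, so only the bound $O(XP)$ is asserted. This is trivial for $z<3^8$. Otherwise apply the first case with $z^{1/8}$ in place of $z$. By Mertens' estimates, this changes $P$ by a bounded factor. ∎

The second lemma says that a real character takes the value $-1$ on at least half of the primes beyond its modulus, in the logarithmic sense. The bound is one-sided, so Siegel zeros play no role. It is known, and we follow the argument of [Ko, §§2–4].

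**Lemma 2.** *Let $\chi$ be a real non-principal character modulo $q$, and let $q\le y\le z$. Then*
$$
\prod_{\substack{y<p\le z\\ \chi(p)=-1}}\Big(1-\frac1p\Big)\ll\Big(\frac{\log y}{\log z}\Big)^{1/2}.
$$

*Proof.* Let $F(w)$ be the sum of $\chi$ over the positive integers up to $w$ that have no prime factor $\le y$. Put $\eta=1/(4\log y)$. We have $F(w)=1$ for $1\le w\le y$, and we claim that
$$
F(w)\ll w^{1-\eta}/\log y\qquad(w\ge y).
$$
For $w\le y^2$ we have $w^{-\eta}\gg1$, so this follows from the upper bound in Lemma 1. For $w>y^2$, write the integers in a reduced class modulo $q$ as $c+qh$. The variable $h$ runs over an interval of length $w/q\ge y$. By Lemma 1 and the bound $q^\eta\ll1$, the class contains
$$
\frac w{\varphi(q)}\prod_{p\le y}\Big(1-\frac1p\Big)\big(1+O(w^{-\eta})\big)
$$
of the integers in question. On multiplying by $\chi(c)$ and summing over $c$, the main terms cancel. This proves the claim.

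Put $\varepsilon=1/\log z$. By partial summation,
$$
\prod_{p>y}\Big(1-\frac{\chi(p)}{p^{1+\varepsilon}}\Big)^{-1}
=(1+\varepsilon)\int_1^\infty\frac{F(w)}{w^{2+\varepsilon}}\,dw
\ll1+\frac1{\eta\log y}\ll1 .
$$
Mertens' estimates give $\sum_{p\le z}(p^{-1}-p^{-1-\varepsilon})+\sum_{p>z}p^{-1-\varepsilon}\ll1$. Taking logarithms, we deduce that $\sum_{y<p\le z}\chi(p)/p$ is bounded above by an absolute constant. Hence
$$
\sum_{\substack{y<p\le z\\ \chi(p)=-1}}\frac1p=\sum_{y<p\le z}\frac{1-\chi(p)}{2p}\ge\frac12\log\frac{\log z}{\log y}-O(1),
$$
which gives the lemma. ∎

## 4. Proof of Proposition B

Let $a$ be the smaller of $d,m$, and let $b$ be the larger. We count the cases $(a,b)=(d,m)$ and $(a,b)=(m,d)$ separately, by the same argument. Fix one of them. Admissibility of $(a,b)$ will mean admissibility of the corresponding pair $(d,m)$.

Let $T(A)$ be the number of these special pairs with $ab\le x$ and $A/4\le a<A$, where $A=4^j$ and $j\ge1$. Since $a\le\sqrt x$, we need only consider $A\le4\sqrt x$. We shall prove that
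$$
T(A)\ll\frac{x}{(\log A)^{3/4}(\log x)^{1/2}}. \tag{3}
$$
The proposition follows, because $\sum_{j\ll\log x}j^{-3/4}\ll(\log x)^{1/4}$.

**Sieving both variables.** We count the pairs $(d,m)$ modulo an odd prime $p$ that are not admissible.

- If $p\equiv1\pmod4$, they are $(0,0)$ and the pairs with one entry zero and the other a non-residue. There are $p$ of them, so their density is $g(p)=1/p$.
- If $p\equiv3\pmod4$, they are the pairs with $d=0$, and those with $m=0$ and $d$ a non-residue. There are $p+(p-1)/2$ of them, so $g(p)=3/(2p)-1/(2p^2)$.

With $g(2)=0$, this gives $\sum_{p\le A}g(p)=\frac54\log\log A+O(1)$. By Lemma 1, for every $Y\ge A$,
$$
\#\{1\le a\le A,\ 1\le b\le Y:\ (a,b)\text{ is admissible at all odd }p\le A\}\ll\frac{AY}{(\log A)^{5/4}}. \tag{4}
$$

Put $z=x^{1/3}$. If $A>z$, then (4) with $Y=16x/A$ already proves (3).

From now on, assume that $A\le z$. Let $\delta(a)$ be the density of the periodic set of integers $b$ for which $(a,b)$ is admissible at all odd $p\le A$. Dividing (4) by $Y$ and letting $Y\to\infty$ gives
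$$
\sum_{a\le A}\delta(a)\ll\frac A{(\log A)^{5/4}}. \tag{5}
$$

**Sieving the larger variable further.** Fix a value of $a$ that occurs in a pair counted by $T(A)$. Admissibility at the primes dividing $a$ confines $b$ to a certain number $\nu$ of residue classes modulo $a$. At an odd prime $p\nmid a$, admissibility either imposes no condition on $b$ or says exactly that $p\nmid b$. Let $\mathcal Q$ be the set of primes of the second kind. By the Chinese remainder theorem,
$$
\delta(a)=\frac\nu a\prod_{\substack{p\le A\\ p\in\mathcal Q}}\Big(1-\frac1p\Big).
$$

In each of the $\nu$ classes, write $b=c+ah$. The condition $0<b\le x/a$ puts $h$ in an interval of length $x/a^2\ge z$, and each $p\in\mathcal Q$ excludes one class of $h$ modulo $p$. By Lemma 1, the number of possible $b$ is
$$
\ll\ \nu\,\frac x{a^2}\prod_{\substack{p\le z\\ p\in\mathcal Q}}\Big(1-\frac1p\Big)
=\frac xa\,\delta(a)\prod_{\substack{A<p\le z\\ p\in\mathcal Q}}\Big(1-\frac1p\Big). \tag{6}
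$$

There is a real non-principal character $\chi$, of modulus at most $A$, such that $\mathcal Q$ contains every prime $p>A$ with $\chi(p)=-1$.

- If $a=m$, take the non-principal character modulo $4$.
- If $a=d$, take the Jacobi symbol $\chi=(\frac\cdot d)$. It is non-principal because $d>1$ is squarefree, and $\chi(p)=(\frac dp)$ because $d\equiv1\pmod4$.

By Lemma 2, the last product in (6) is $\ll(\log A/\log x)^{1/2}$, uniformly in $a$. Summing (6) over $a$ and using (5), we obtain
$$
T(A)\ll\frac xA\cdot\frac A{(\log A)^{5/4}}\cdot\Big(\frac{\log A}{\log x}\Big)^{1/2},
$$
which is (3). ∎

## 5. Proof of the Theorem

We may assume that $x\ge3$. By Proposition A, an exceptional $n\le x$ is either special or has no prime factor congruent to $5$ modulo $8$. By Proposition B, there are $O(x/(\log x)^{1/4})$ integers of the first kind. By Lemma 1 with $H=z=x$, the number of the second kind is
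$$
\ll x\prod_{\substack{p\le x\\ p\equiv5\ (8)}}\Big(1-\frac1p\Big)\ll\frac x{(\log x)^{1/4}}.
$$
This proves the Theorem. ∎
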